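\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}

\title{Hadamard difference sets of order $4^tm^2$ with bounded $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $t_0$ such that $(4u^2,2u^2-u,u^2-u)$ difference sets with $u=2^tm$ exist for all $t\ge t_0$ whenever $m$ is an odd prime with $m\not\equiv 7\pmod 8$, or a product of arbitrarily many primes $\equiv 5\pmod 8$. Hence Hadamard difference sets exist for $\gg x/(\log x)^{3/4}$ values $u\le x$, whereas the constructions in the literature give $O(\sqrt x)$ values. For every product $m$ of primes $\equiv5\pmod 8$ we also construct a regular Hadamard matrix of order $4m^2$.
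\end{abstract}

\section{Introduction}

A $(v,k,\lambda)$ \emph{difference set} is a set $D$ of $k$ elements in a group of order $v$ whose quotients $d_1d_2^{-1}$ cover each nonidentity element $\lambda$ times. If $(v,k,\lambda)=(4u^2,2u^2-u,u^2-u)$, then $D$ is a \emph{Hadamard difference set} of order $u^2$. The basic question about these sets is which values of $u$ occur; see \cite[Chapter VI]{BJL}.

The constructions of Turyn \cite{Tur}, Xia \cite{Xia}, Wilson and Xiang \cite{WX} and Chen \cite{Che} yield all $u$ whose squarefree part divides $6$. Smith \cite{Smi} found a nonabelian example with $u=5$, and Menon's product \cite{Men} leads from $u_1,u_2$ to $2u_1u_2$. All published examples of which we are aware have parameters obtained in this way. The squarefree part of $u$ then divides $30$, which leaves only $O(\sqrt x)$ values $u\le x$. In the opposite direction, McFarland \cite{McF} excluded abelian examples with $u=p$ for primes $p\ge5$. Schmidt \cite{Sch} recently completed the proof that $u=p$ is impossible in every group if $p\equiv3\pmod4$ and $p\ge 7$.

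We show that, for large classes of odd integers $m$, one fixed power of $2$ turns $m$ into an admissible value of $u$. Let $v_2$ be the $2$-adic valuation. For odd $m$ put
\[
\sigma(m)=\sum_p v_2(p+1),
\]
where $p$ runs over the primes $p\not\equiv5\pmod 8$ which divide $m$ to an odd power.

\begin{theorem}\label{thm:main}
For every $s\ge0$ there is a constant $t(s)$ with the following property. If $m$ is a positive odd integer with $\sigma(m)\le s$, and $t\ge t(s)$, then there is a Hadamard difference set with $u=2^tm$.
\end{theorem}

Every odd $m$ is covered by some $s$, but the point of the theorem is its uniformity: $t(s)$ depends neither on the size of the prime divisors of $m$ nor on the number of those which are $\equiv5\pmod8$.

\begin{corollary}\label{cor:main}
There is an absolute constant $t_0$ such that a Hadamard difference set with $u=2^tqm$ exists whenever $t\ge t_0$, all prime divisors of $m$ are $\equiv5\pmod 8$, and $q$ is $1$ or an odd prime with $q\not\equiv7\pmod8$. The number of $u\le x$ for which a Hadamard difference set exists is $\gg x/(\log x)^{3/4}$.
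\end{corollary}

By \cite{Sch}, the corollary is false with $t_0=0$. If no regular automorphism group is required, however, the primes $\equiv 5\pmod 8$ need no power of $2$ at all.

\begin{theorem}\label{thm:regular}
Suppose that every prime $p>3$ which divides $u$ to an odd power satisfies $p\equiv5\pmod8$. Then there is a regular Hadamard matrix of order $4u^2$, and hence a symmetric $(4u^2,2u^2-u,u^2-u)$ design.
\end{theorem}

The closest earlier results are those of Xia, Xia and Seberry \cite{XXS1,XXS2}, whose families allow at most two primes $\equiv 5\pmod 8$ in the squarefree part of $u$.

The proof of Theorem \ref{thm:main} has two main parts. In Section \ref{sec:lift} we convert certain integral solutions of the difference set equation into solutions with coefficients $\pm1$, at the price of a $2$-group whose order does not depend on $m$. This step borrows blocks with disjoint character supports from Davis and Jedwab \cite{DJ}, and the use of anticommuting elements from Craigen \cite{Cra} and de Launey and Smith \cite{dLS}. In Section \ref{sec:five} we find such integral solutions for all products of primes $\equiv5\pmod8$. They come from a quaternary analogue of the sets of type Q in \cite{WX}, which admits a product construction modelled on Turyn's \cite{Tur}. The other primes are treated one at a time in Section \ref{sec:proof}, using lines and cyclotomic classes in the manner of Xia and Liu \cite{XL}.

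\section{Preliminaries}

Subsets of a finite group $G$ are regarded as elements of its group ring. For $A=\sum a_gg\in\C[G]$ let $A^*=\sum\bar a_gg^{-1}$, $\bar A=\sum\bar a_gg$ and $|A|=\sum a_g$. We call $A$ \emph{binary} if all $a_g$ are $\pm1$, and \emph{perfect of norm $\nu$} if $AA^*=\nu$ is a positive scalar.

Let $|G|$ be even and let $A$ be perfect and binary. Then $|A|^2=\nu=|G|$, so $|G|=4u^2$, and we may assume $|A|=-2u$. The set $D=(G+A)/2$ satisfies $DD^*=u^2+(u^2-u)G$, that is, it is a Hadamard difference set. Conversely, $2D-G$ is perfect and binary for every Hadamard difference set $D$. The product of perfect binary elements of $\Z[G_1]$ and $\Z[G_2]$ is a perfect binary element of $\Z[G_1\times G_2]$. Since $C_2^2$ has such an element, so does every elementary abelian group of order $4^n$.

Let $H$ be a finite abelian group. A family $(x_1,\dots,x_l)$ in $\Q[H]$ is \emph{complementary of norm $\nu$} if $\sum x_jx_j^*=\nu$ is a scalar. Let $\X_r(H)$ be the set of all elements which belong to some complementary family of $2^r$ binary elements. This set is closed under negation, and $\X_r(H)\subseteq\X_{r+1}(H)$.

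If a group $K$ acts on $H$, we write $P\in\Q[H\rtimes K]$ as $P=\sum_{g\in K}P_gg$ and call the $P_g\in\Q[H]$ the \emph{blocks} of $P$. The block of $PP^*$ at the identity is $\sum P_gP_g^*$. So the blocks of a perfect element form a complementary family of the same norm.

We quote two results. The first is the outcome of the work in \cite{Tur,Xia,WX,Che}.

\begin{result}[Chen \cite{Che}]\label{res:chen}
Let $n$ be odd with squarefree part $1$ or $3$. There is an abelian group $N$ of order $n^2$ such that $N\times C_2^2$ contains a Hadamard difference set $D$ with $D^*=D$.
\end{result}

\begin{result}[Goethals--Seidel array \cite{GS,WW}]\label{res:gs}
Let $(y_1,\dots,y_4)$ be a complementary family of binary elements of $\Z[H]$. Then there is a Hadamard matrix which is a $4\times4$ array of submatrices of order $|H|$, each having constant row and column sum $\pm|y_j|$ for some $j$.
\end{result}

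\section{A lifting theorem}\label{sec:lift}

Let $r\ge1$. An \emph{$r$-seed} on $H$ is a perfect element $P\in\Z[H\rtimes K]$, where $K$ is a $2$-group of order at most $2^r$, such that the norm of $P$ is $2^j|H|$ for some $j\ge0$ and every block of $P$ is a sum of at most $2^r$ elements of $\X_r(H)$. Repeated summands and empty sums are allowed. The aim of this section is the following theorem.

\begin{theorem}\label{thm:lift}
For every $r$ there is a constant $c(r)$ with the following property. If an abelian group $H$ has an $r$-seed, then there is a $2$-group $K'$ of order at most $c(r)$, acting on $H$, such that $\Z[H\rtimes K']$ contains a perfect binary element.
\end{theorem}

We say that a family $(x_1,\dots,x_l)$ in $\Q[H]$ is \emph{realized over} a $2$-group $K$ if there are a perfect element $P\in\Q[H\rtimes K]$ and a map $\iota\colon K\to\{1,\dots,l\}$ with fibres of equal size such that
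\[
P_g\in\{\pm x_{\iota(g)},\,\pm x_{\iota(g)}^*\}\qquad\text{for all }g\in K .
\]
Such a family is complementary, and $l$ divides $|K|$. It remains realized if its members are reordered or all multiplied by the same nonzero rational number. After $l$ zeros are appended, it is realized over $K\times C_2$ by the same $P$. We refer to repeated use of this operation as \emph{padding}.

\begin{lemma}\label{lem:double}
Let $(x_1,\dots,x_l)$ be realized over a group $K$ of order $n$, and let $(y_1,\dots,y_l)$ be any complementary family of the same norm. Then $(x_1+y_1,\,x_1-y_1,\dots,x_l+y_l,\,x_l-y_l)$ is realized over a group of order $2^{2n+3}n^3$.
\end{lemma}

\begin{proof}
Take $P$ and $\iota$ as in the definition, and let $\nu$ be the norm of $P$. Put $Q_g=y_{\iota(g)}$ if $P_g=\pm x_{\iota(g)}$, and $Q_g=y^*_{\iota(g)}$ otherwise. Then $\sum Q_gQ_g^*=\nu$. Inversion is an automorphism of $H$ commuting with the action of $K$, so $\tilde P=\sum P_g^*g$ is also perfect of norm $\nu$.

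Let $U=\{s_h:h\in K\}$ and $V$ be elementary abelian groups of order $n$, and let $\langle\tau\rangle$ have order $2$. Let $\Gamma$ be generated by a central involution $\gamma$ and the $2n+1$ elements $\beta$, $\alpha_h$, $\beta_h$ $(h\in K)$, any two of which have commutator $\gamma$, where
\[
\alpha_h^2=1,\qquad \beta_h^2=\beta^2=\gamma .
\]
This is the group of signed monomials of a Clifford algebra and has order $2^{2n+2}$. Put $W=V\times\Gamma$. We work in the rational group ring of $(H\rtimes K)\times U\times\langle\tau\rangle\times W$. Fix a transversal $\mathcal T$ of $\langle\gamma\rangle$ in $W$, and call the elements $\sum_{\omega\in\mathcal T}\pm\omega$ \emph{full}.

We first compute modulo $\gamma-1$. The group $W/\langle\gamma\rangle$ is elementary abelian, so it can be written as $W_1\times W_2$ with $|W_1|=2n$ and $|W_2|=4^n$. For each character $\chi$ of $W_1$, multiply $\sum_{\omega\in W_1}\chi(\omega)\omega$ by a perfect binary element of $\Z[W_2]$. This gives $2n$ full elements $B_{h,0},B_{h,1}$ $(h\in K)$ such that $BB'^*\equiv0$ for distinct $B,B'$ among them, and $\sum BB^*\equiv4^{n+1}n^2$. Therefore
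\[
P^+=\sum_{h\in K}s_h\bigl(PhB_{h,0}+\tau\tilde PhB_{h,1}\bigr)
=\sum_{g,h\in K}s_h\bigl(P_{gh^{-1}}\,gB_{h,0}+\tau P_{gh^{-1}}^*\,gB_{h,1}\bigr)
\]
satisfies $P^+(P^+)^*\equiv 4^{n+1}n^2\nu$.

Next we compute modulo $\gamma+1$, where the $2n+1$ generators anticommute, $\alpha_h^*=\alpha_h$ and $\beta_h^*\equiv-\beta_h$. For $g\in K$ let
\[
Y_g=\sum_{h\in K}s_h\bigl(Q_{gh^{-1}}(\alpha_h+\beta_h)+\tau Q_{gh^{-1}}^*(\alpha_h-\beta_h)\bigr).
\]
Then $Y_g^*\equiv\tau Y_g$ and
\[
Y_g^2\equiv\sum_{k\in K}\bigl((Q_k+\tau Q_k^*)^2-(Q_k-\tau Q_k^*)^2\bigr)=4\tau\nu ,
\]
so $Y_gY_g^*\equiv4\nu$. Taking the factors in any fixed order, put
\[
\Theta=(1+\beta)\prod_{h\in K}(1+\beta_h)\prod_{h\ne1}(1+\alpha_1\alpha_h).
\]
Each of the $2n$ factors has the form $1+\delta$ with $\delta\in\Gamma$ and $\delta^2=\gamma$. Hence $\Theta\Theta^*\equiv4^n$. The $4^n$ terms of $\Theta$ represent the subgroup of index $2$ of $\Gamma/\langle\gamma\rangle$ formed by the words with an even number of letters $\alpha$. This subgroup contains the image of $\beta_h$ but not that of $\alpha_h$. Index the characters of $V$ as $\chi_g$ $(g\in K)$ and let $\Pi_g=\sum_{\omega\in V}\chi_g(\omega)\omega$. It follows that each $(\alpha_h\pm\beta_h)\Pi_g\Theta$ is congruent to a full element. As $\Pi_g\Pi_{g'}^*=0$ for $g\ne g'$ and $\sum\Pi_g\Pi_g^*=n^2$, the element
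\[
P^-=\sum_{g\in K}Y_g\,g\,\Pi_g\Theta
\]
satisfies $P^-(P^-)^*\equiv4^{n+1}n^2\nu$.

Consequently $P'=(1+\gamma)P^++(1-\gamma)P^-$ is perfect. Let $g,h\in K$, $k=gh^{-1}$ and $\omega\in\mathcal T$. Up to order and sign, the blocks of $P'$ at $gs_h\omega$ and $gs_h\omega\gamma$ are $P_k+Q_k$ and $P_k-Q_k$. In the same sense, those at $gs_h\tau\omega$ and $gs_h\tau\omega\gamma$ are $(P_k+Q_k)^*$ and $(P_k-Q_k)^*$. Every $k\in K$ occurs equally often, so $P'$ realizes the required family.
\end{proof}

When applying the lemma we say that $x_j$ is \emph{paired} with $y_j$. Members for which no partner is specified are paired with $0$. Note that the lemma multiplies the norm of the family by $4$.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
In this proof, ``bounded'' means bounded in terms of $r$ alone. Let $v=|H|$ and $\X=\X_r(H)$, and let $\X^{(d)}$ be the set of sums of at most $2^d$ elements of $\X$. Fix a complementary family $\mathcal B$ of $2^r$ binary elements, which exists because the seed is nonzero. The norms of $\mathcal B$ and $2\mathcal B$ are $2^rv$ and $2^{r+2}v$. Consider the following statement.
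\begin{quote}
$(S_d)$\quad Some family $F$ in $\X^{(d)}$ is realized over a group of bounded order and has norm $\nu=2^jv$ with $j\ge r+2$.
\end{quote}
Multiplying the seed by $2^{r+1}$ shows that $(S_{2r+1})$ holds. We prove that $(S_d)$ implies $(S_{d-1})$ for $1\le d\le 2r+1$. Note that $\nu/v$ is bounded, since $\nu$ is the sum of the squares of all coefficients of all members of $F$.

\emph{Step 1.} For each $k\ge0$ there is a realized family $F_k$ of norm $4^k\nu$ which consists of $2^k$ copies of $F$ together with elements of $2\X\cup\{0\}$. Indeed, let $F_0=F$. To obtain $F_{k+1}$, pad $F_k$, pair some of the new zeros with the members of $4^k\nu/(2^{r+2}v)$ copies of $2\mathcal B$, and apply Lemma \ref{lem:double}. The order of the resulting group is bounded in terms of $r$ and $k$.

\emph{Step 2.} Every $x\in\X^{(d-1)}$ belongs to a complementary family in $\X^{(d-1)}$ of bounded length whose norm is a multiple of $v$. To see this, write $x=y_1+\dots+y_n$ with $y_i\in\X$ and $n\le2^{d-1}$. Take the $2^n$ elements $\pm y_1\pm\dots\pm y_n$, which contribute $2^n\sum y_iy_i^*$. For each $i$, add $2^n$ copies of the other members of a complementary family of $2^r$ binary elements containing $y_i$.

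\emph{Step 3.} Write each member of $F$ as $x_i=x_i'+x_i''$ with $x_i',x_i''\in\X^{(d-1)}$. By Step 2 there is a family $\mathcal C$ in $\X^{(d-1)}$ of bounded length which, together with all $x_i'$ and $x_i''$, is complementary of norm $\mu$, where $\mu/v$ is a bounded integer. The parallelogram law gives
\[
\sum_i(x_i'-x_i'')(x_i'-x_i'')^*+2\sum_{c\in\mathcal C}cc^*=2\mu-\nu .
\]
Choose a bounded $k\ge r+2$ with $2^k\nu\ge2\mu$. The family consisting of $2^k$ copies of each $x_i'-x_i''$ and $2^{k-1}$ copies of $2\mathcal C$ is complementary of norm $2^k(2\mu-\nu)$. The difference $4^k\nu-2^k(2\mu-\nu)$ is a nonnegative multiple of $2^{r+2}v$. Adding copies of $2\mathcal B$, we thus get a complementary family $F'$ of bounded length and norm $4^k\nu$.

Pair the $2^k$ copies of $x_i$ in $F_k$ with the copies of $x_i'-x_i''$ in $F'$. Pad $F_k$ and pair new zeros with the remaining members of $F'$. Lemma \ref{lem:double} yields a realized family of norm $4^{k+1}\nu$ all of whose members lie in $2\X^{(d-1)}$. Division by $2$ proves $(S_{d-1})$.

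Thus $(S_0)$ holds. All nonzero members of the family $F$ in $(S_0)$ are binary, so there are exactly $2^j$ of them. The length $l$ of $F$ is a power of $2$. If $l>2^j$, pair $2^j$ of its zeros with the members of $2^{j-r}$ copies of $\mathcal B$, this time without padding. The new family has length $2l$ and $2^{j+2}$ nonzero members, all binary. The proportion of nonzero members has doubled, so after a bounded number of repetitions no zero remains. A perfect element realizing the last family is binary.
\end{proof}

\section{Products of primes $p\equiv5\pmod 8$}\label{sec:five}

Let $H$ be an abelian group of odd order $m^2$. Let $\langle z\rangle\cong C_8$ act on $H$ so that $z^4$ acts by inversion, and put $w=z^2$. We write $x^z=zxz^{-1}$ for $x\in\C[H]$, and $e_0=H/m^2$. A \emph{balanced pair} on $H$ consists of elements $a,b\in\Z[i][H]$ with the following properties.
\begin{enumerate}
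\item[(i)] The supports of $a$ and $b$ partition $H$, and all nonzero coefficients lie in $\{\pm1,\pm i\}$.
\item[(ii)] $a^w=a$ and $b^w=ib$.
\item[(iii)] $|a|=m$, $aa^*=m^2(e_0+e)$ and $bb^*=m^2e$, where $e$ is an idempotent with $e_0+e+e^z=1$.
\end{enumerate}
The idempotents $e_0,e,e^z$ are then mutually orthogonal, and $e^w=e$. Write $a=a_1+ia_2$ and $b=b_1+ib_2$ with $a_j,b_j\in\Z[H]$. As $w^2$ acts by inversion, (ii) gives $a_j^*=a_j$ and $b_j^*=-b_j$. Hence
\begin{equation}\label{eq:norms}
a_1^2+a_2^2=m^2(e_0+e),\qquad -b_1^2-b_2^2=m^2e .
\end{equation}
In particular $e\in\Q[H]$. Applying characters to (iii) shows that $a,\bar a$ lie in the ideal generated by $e_0+e$, and that $b,\bar b$ lie in the ideal generated by $e$.

\begin{lemma}\label{lem:pairs}
If all prime divisors of $m$ are $\equiv5\pmod8$, then some abelian group of order $m^2$ has a balanced pair.
\end{lemma}

\begin{proof}
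For $m=1$ take $a=1$ and $b=0$. Next let $m=p$ be prime, and let $H$ be the additive group of $\F_{p^2}$. Let $z$ act as multiplication by an element $\theta$ of order $8$. Since $(p^2-1)/8$ is odd, $\theta$ is a nonsquare. Moreover, $\theta^2\in\F_p$ and $\theta^p=-\theta$.

We call the subgroups $x\F_p$ $(x\ne0)$ \emph{lines}. Exactly $(p+1)/2$ lines consist of $0$ and nonsquares, and this number is odd. Let $a$ be a signed sum of these lines in which the signs add up to $1$. Let $\psi$ be a multiplicative character of order $8$ with $\psi(\theta^2)=-i$. Let $b$ have coefficient $\psi(x)$ at each nonzero square $x$, and $0$ elsewhere. Then (i) and (ii) hold, $|a|=p$ and $|b|=0$.

For $\xi\ne0$, the character $\chi_\xi(x)=\exp(2\pi i\operatorname{Tr}(\xi x)/p)$ has kernel $\xi^{-1}\theta\F_p$. So $\chi_\xi(a)=\pm p$ if $\xi$ is a square, and $\chi_\xi(a)=0$ otherwise. The coefficient function of $b$ is $(\psi+\psi^5)/2$. The Gauss sums $g(\psi)$ and $g(\psi^5)$ are equal because $\psi^5=\psi^p$. Therefore
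\[
\chi_\xi(b)=\tfrac12\,g(\psi)\bigl(\bar\psi(\xi)+\bar\psi(\xi)^5\bigr),
\]
which has absolute value $p$ if $\xi$ is a square and vanishes otherwise. As $\theta$ interchanges squares and nonsquares, (iii) follows.

It remains to combine balanced pairs $(a,b)$ on $H$ and $(a',b')$ on $H'$, where $|H'|=m'^2$. Let $z$ act diagonally on $H\times H'$, and put
\[
a''=aa'+b\,(\overline{b'})^{z},\qquad b''=ab'+b\,(a')^z .
\]
The supports of the four products partition $H\times H'$, which gives (i). Property (ii) and the equation $|a''|=mm'$ are immediate. In $a''a''^*$ and $b''b''^*$ the mixed terms vanish by the orthogonality of $e_0',e',(e')^z$. With $e''=e+e_0e'$ we obtain
\begin{align*}
a''a''^*/(mm')^2&=(e_0+e)(e_0'+e')+e\,(e')^z=e_0e_0'+e'',\\
b''b''^*/(mm')^2&=(e_0+e)e'+e\bigl(e_0'+(e')^z\bigr)=e'' .
\end{align*}
Finally, $e_0e_0'+e''+(e'')^z=e_0+e+e^z=1$.
\end{proof}

\begin{lemma}\label{lem:seed5}
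There is an absolute constant $r$ such that every group $H$ with a balanced pair has an $r$-seed.
\end{lemma}

\begin{proof}
By (i), each element $y=\pm a_1\pm a_2\pm b_1\pm b_2$ is binary. Let $y'$ arise from $y$ by changing the signs of $a_2$ and $b_2$. Then \eqref{eq:norms} gives $yy^*+y'y'^*=2m^2(e_0+2e)$, so $(y,y',y^z,(y')^z)$ is complementary. It follows that $\pm2f$ and $\pm2f^z$ are sums of two elements of $\X_2(H)$ for each $f\in\{a_1,a_2,b_1,b_2\}$.

Let $R=\Q[H\rtimes\langle w\rangle]$. The elements $a_1,a_2,e_0,e$ are central in $R$. The idempotents $\pi_\pm=(1\pm w^2)/2$ satisfy $b_j\pi_\pm=\pi_\mp b_j$. Extend $*$ to matrices over $R$ by transposing and applying $*$ to each entry, and let
\[
\rho=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
B=\begin{pmatrix}b_1&b_2\\b_2&-b_1\end{pmatrix},\qquad
Q=\begin{pmatrix}1&1+w\\w-1&1\end{pmatrix}.
\]
From \eqref{eq:norms}, the relations $b_1^w=-b_2$, $b_2^w=b_1$, and $w^*\pi_-=-w\pi_-$ we get
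\[
BB^*=B^*B=m^2eI,\qquad wB=\rho Bw=-B\rho w,\qquad QQ^*\pi_-=Q^*Q\pi_-=3\pi_-I .
\]
Put $J=w(\pi_+\rho+\pi_-I)$ and $T=QB\pi_+=\pi_-QB$. Then $J^*=-J$, $J^2=-I$, and
\[
T^2=0,\qquad T^*T=3m^2e\pi_+I,\qquad TT^*=3m^2e\pi_-I,\qquad JT=QwB\pi_+=-TJ .
\]
Hence $S=T-T^*$ anticommutes with $J$ and satisfies $S^*=-S$ and $S^2=-3m^2eI$. For the matrix $M=a_1I+a_2J+S$ we conclude that
\begin{equation}\label{eq:M}
MM^*=(a_1^2+a_2^2+3m^2e)I=m^2(e_0+4e)I .
\end{equation}

Index the rows and columns of $M$ by $0,1$, and define
\[
E=\sum_{k,l=0}^1z^kM_{kl}z^{-l}\in\Q[H\rtimes\langle z\rangle].
\]
We have $e_0M=me_0I$ and $e^zM=0$. Thus $E=2me_0+E_1$, where $E_1=\sum z^keM_{kl}z^{-l}$ is annihilated by the central idempotent $e_0$. Since $ez^{\pm1}e=0$, equation \eqref{eq:M} gives
\[
E_1E_1^*=\sum_{k,k'}z^ke\,(MM^*)_{kk'}\,z^{-k'}=4m^2(e+e^z).
\]
So $EE^*=4m^2$.

Every block of $2E$ is a sum of terms $\pm f$ and $\pm f^z$ with $f\in\{a_1,a_2,b_1,b_2\}$, and the number of terms is bounded by an absolute constant. By the first paragraph of the proof, $4E$ is an $r$-seed for an absolute constant $r$.
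\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:regular}}\label{sec:proof}

We still need seeds for the remaining primes.

\begin{lemma}\label{lem:seedp}
For every odd prime $p$, the group $C_p^2$ has an $r$-seed with $r$ bounded in terms of $v_2(p+1)$.
\end{lemma}

\begin{proof}
Let $H$ be the additive group of $\F_{p^2}$. The family of all $2^{p^2}$ binary elements is complementary, and $2\in\Z[H]$ is a sum of two binary elements. So the scalar $2p$ is a $p^2$-seed, and we may assume $p\ge47$. Each line can be written as $L=p(e_0+e_L)$, where $e_0=H/p^2$ and the $e_L$ are orthogonal idempotents with $e_0+\sum e_L=1$.

Put $n=2^{v_2(p+1)}$, and let $\theta$ now denote a generator of $\F_{p^2}^*$. Let $Z_k=\theta^k\langle\theta^{2n}\rangle$, and let $x_k=Z_k-Z_{k+n}\in\Z[H]$ for $0\le k<n$. If $\zeta^n=-1$, then the coefficient function of $\sum_k\zeta^kx_k$ is a nontrivial multiplicative character, whose Gauss sums have absolute value $p$. Averaging over these $\zeta$ gives
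\[
\sum_kx_kx_k^*=p^2(1-e_0).
\]
The set $Z_k\cup Z_{k+n}\cup\{0\}$ is a union of an odd number of lines, namely $(p+1)/n$. We call them the lines of \emph{class} $k$. Let $S_k$ be any signed sum of all lines of class $k$ with sign sum $\pm1$. Then $\sum S_kS_k^*=p^2(1-e_0)+np^2e_0$. Therefore the $n2^{n-1}$ binary elements
\[
S_k+\sum_{l\ne k}\pm x_l\qquad(0\le k<n)
\]
form a complementary family. So $2S_k$ is a sum of two elements of $\X=\X_{r_0}(H)$, where $2^{r_0}=n2^{n-1}$.

More generally, let $S$ be a signed sum of some distinct lines of one class, with sign sum $0$ or $\pm1$. Choose a signed sum $S'$ of the other lines of this class with sign sum $1$ or $0$, respectively. Both $S+S'$ and $S-S'$ are possible choices for $S_k$. Hence
\begin{equation}\label{eq:four}
4S\ \text{ is a sum of four elements of }\X .
\end{equation}
This applies in particular when $S$ is a single line.

Choose a $2$-group $K\le\mathrm{GL}_2(p)$ of order at most $32$ whose scalar matrices form a subgroup of index $8$. If $p\equiv1\pmod4$, take the monomial matrices whose nonzero entries are fourth roots of unity. If $p\equiv3\pmod4$, take a subgroup of order $16$ containing $-I$. Let $g_1,\dots,g_8$ represent the cosets of the scalar subgroup. A nonscalar matrix fixes at most two lines, so all but at most $14$ lines lie in $K$-orbits of length $8$. As $p\ge47$, we can pick lines $L_1,\dots,L_4$ from four different orbits of length $8$.

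The number of lines outside these four orbits is even. We can therefore give them signs $\varepsilon_L$ with total sum $0$ and with sum $0$ or $\pm1$ in each class.

There is an orthogonal $8\times8$ matrix $T$ with entries in $\frac14\Z$ and $T_{11}=\frac14$. Indeed, take $\frac12$ times a normalized Hadamard matrix of order $4$, let it act once on the coordinates $1,2,3,4$ and once on $1,5,6,7$, and compose the two maps. With $\Delta=\operatorname{diag}(1,-1,\dots,-1)$, let $T^{(1)},\dots,T^{(4)}$ be $T$, $\Delta T$, $T\Delta$, $\Delta T\Delta$. Their sum has entry $1$ in position $(1,1)$ and is zero elsewhere. Define
\[
E=\sum_L\varepsilon_LL+\sum_{j=1}^4\sum_{k,l=1}^8T^{(j)}_{kl}\,g_kL_jg_l^{-1}\in\Q[H\rtimes K],
\]
where $L$ runs over the lines outside the four orbits. Then
\[
E/p=e_0+\sum_L\varepsilon_Le_L+\sum_{j=1}^4\sum_{k,l=1}^8T^{(j)}_{kl}\,g_ke_{L_j}g_l^{-1}.
\]
For fixed $j$, the elements $g_ke_{L_j}g_l^{-1}$ multiply like matrix units, and $*$ transposes them. They are annihilated by $e_0$ and by all $e_L$ with $L$ outside the orbit of $L_j$. Since the $T^{(j)}$ are orthogonal, $EE^*=p^2$. By \eqref{eq:four}, each block of $16E$ is a sum of elements of $\X$ whose number is bounded in terms of $n$. Thus $16E$ is the required seed.
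\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $m=c^2m_0p_1\cdots p_k$, where $m_0$ is a product of primes $\equiv5\pmod8$ and $p_1,\dots,p_k$ are the primes occurring in $\sigma(m)$. Then $k\le s$ and $v_2(p_j+1)\le s$ for all $j$.

For each $n$ in the list $c^2,m_0,p_1,\dots,p_k$ there is a perfect binary element over a group of order $2^dn^2$, with $d$ bounded in terms of $s$. For $c^2$ this is Result \ref{res:chen}. For the others it follows from Theorem \ref{thm:lift} and Lemmas \ref{lem:pairs}, \ref{lem:seed5} and \ref{lem:seedp}. The product of these elements gives a Hadamard difference set with $u=2^{t'}m$, where $t'$ is bounded in terms of $s$. Each further direct factor $C_2^2$ increases $t'$ by one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have $\sigma(qm)\le2$, so $t_0=t(2)$ suffices. By a theorem of Landau \cite{Lan}, the number of $m\le x$ all of whose prime divisors are $\equiv5\pmod8$ is asymptotic to a positive multiple of $x/(\log x)^{3/4}$.
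\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Kronecker products with a regular Hadamard matrix of order $4$ reduce the claim to odd $u$. Write $u=mn$ with $m$ as in Lemma \ref{lem:pairs} and $n$ as in Result \ref{res:chen}. Let $(a,b)$ be a balanced pair on a group $H$ of order $m^2$.

Let $W_1,\dots,W_4\in\Z[N]$ be the blocks of the perfect binary element given by Result \ref{res:chen}. Then $W_j^*=W_j$ and $\sum W_j^2=4n^2$. Each character which is trivial on $N$ takes the value $\pm2n$ on that element, so $|W_j|\in\{0,\pm n,\pm2n\}$. As $|W_j|$ is odd, $|W_j|=\pm n$.

Put $A_1=W_1+iW_2$ and $A_2=W_3+iW_4$, and define $y_1,\dots,y_4\in\Z[H\times N]$ by
\[
y_1+iy_2=aA_1+bA_2,\qquad y_3+iy_4=a^zA_2+b^zA_1 .
\]
The $y_j$ are binary by (i), and $|y_j|=\pm u$. On each right hand side, inversion fixes the first summand and negates the second, so the two summands contribute no mixed terms to $y_jy_j^*$. Hence
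\[
\sum_{j=1}^4y_jy_j^*=\bigl(aa^*+(bb^*)^z\bigr)A_1A_1^*+\bigl(bb^*+(aa^*)^z\bigr)A_2A_2^*=m^2\sum_{j=1}^4W_j^2=4u^2 .
\]
Result \ref{res:gs} gives a Hadamard matrix of order $4u^2$. The row sums of its sixteen submatrices are $\pm u$, so they form $u$ times a Hadamard matrix of order $4$. The latter can be made regular by negating rows and columns. The same negations in the $4\times 4$ array make the large matrix regular.
\end{proof}

\section{Remarks}

\begin{remark}
The constants $t(s)$ are effective but very large, since every application of Lemma \ref{lem:double} increases the group order exponentially. Theorem \ref{thm:main} therefore settles no small parameter set. Theorem \ref{thm:regular} does not use this lemma and gives explicit designs, for instance with $u=65$, $145$, $377$ and $1885$.
\end{remark}

\begin{remark}
The factor $3$ supplied by the matrix $Q$ in Lemma \ref{lem:seed5} is there to match the trivial character of $H$. At this character the contributions of $a$ and $a^z$ add up and give $4m^2$. At a nontrivial character only one of them survives and gives $m^2$, so $b$ or $b^z$ has to provide the remaining $3m^2$.
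\end{remark}

\begin{remark}
The groups produced by Lemma \ref{lem:double} are nonabelian, and Theorem \ref{thm:main} gives no new odd values of $u$. In particular, the case $u=p$ with $p\equiv1\pmod4$, $p\ge13$, which is left open in \cite{Sch}, is not decided here. We also do not know whether $t(s)$ can be chosen independently of $s$. By Theorem \ref{thm:lift}, it would suffice to find, for one fixed $r$, an $r$-seed on an abelian group of order $m^2$ for every odd $m$.
\end{remark}

\end{document}
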